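# EXACT CROSSOVER BETWEEN THE SURFACE UNIVERSALITY CLASSES OF THE $n$-VECTOR MODEL AT $n=\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The semi-infinite $n$-vector model is solved at $n=\infty$ in dimensions $2<d<4$, for arbitrary temperature, coupling, surface enhancement and surface field. The surface equation of state and the surface pair correlation function are obtained in closed form. The scaling functions that carry the critical order-parameter profile between the special, ordinary and normal fixed points are ratios of Bessel functions. Below $T_c$, the ordinary and normal profiles are reciprocal to each other. The surface magnetization is shown to have a stronger thermal singularity at the extraordinary transition than at the normal one.

## 1 Introduction

A real surface is rarely at a fixed point of the renormalization group. Its enhancement $c$ and its field $h_1$ introduce lengths of their own, and what one observes is a crossover between surface universality classes. Diehl's survey [1] gives the scaling forms of these crossovers and deduces their limits from the boundary operator expansion. Its final result is that the critical profile passes through the power laws $z^{(\beta_1^{\rm sp}-\beta)/\nu}$, $z^{1-\eta_\perp^{\rm ord}}$ and $z^{-\beta/\nu}$ as the distance $z$ from the surface grows. The functions joining these laws are known to one loop in $4-\epsilon$ dimensions [2, 3], and exactly for the planar Ising model [4].

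The limit $n\to\infty$ is the natural place to look for exact results when $2<d<4$. A surface, however, turns it into a Schrödinger problem with a self-consistent potential. Bray and Moore [5] found the scale-invariant solutions of the ordinary and special transitions, and Ohno and Okabe [6] treated the ordered surface. Later work has supplied detailed conformal data at these fixed points [7]. Away from them, the closest work is that of Diehl and Rutkevich [8, 9]. They introduced inverse scattering theory into the problem and found the scattering data for $T\neq T_c$, in $d=3$, at the ordinary fixed point and without a surface field. To our knowledge, no solution with variable $c$ or $h_1$ has been given.

The purpose of this paper is to give the general solution. It provides

(i) the surface equation of state and surface propagator for all values of the parameters;

(ii) the surface phase diagram and the ordinary and special scaling functions;

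(iii) the crossover functions of the critical profile, of which Ref. [1] gives the limits.

The tools are classical. Self-consistent potentials made of squared wave functions are integrable [10], and we use the Gelfand–Dickey equation [11], Marchenko's equation [12] and Crum's transformation [13]. The new observation is that the physical boundary conditions fix the integrals of motion up to two constants, which analyticity then determines.

## 2 Surface effects at $n=\infty$

We consider the Hamiltonian of Ref. [1],

$$\mathcal H=\int_{z>0}\!d^dx\left[\tfrac12(\nabla\phi)^2+\tfrac12\tau_0\phi^2+\tfrac{u_0}{4!}|\phi|^4\right]+\int_{z=0}\!d^{d-1}x\left[\tfrac12c_0\phi^2-h_{1,0}\phi_1\right].$$

The limit $n\to\infty$ is taken at fixed $g=nu_0/6>0$ and $h=h_{1,0}/\sqrt n$. Momenta parallel to the surface are cut off at $\Lambda$, and we write

$$\int_p=N_d\int_0^\Lambda p^{d-2}dp,\qquad N_d=\frac{2}{(4\pi)^{\mu+1}\Gamma(\mu+1)},\qquad \mu=\frac{d-3}2 .$$

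The profile $m=\langle\phi_1\rangle/\sqrt n$ and the self-consistent potential $V$ obey the usual saddle-point equations, which we take as the definition of the model:

$$V(z)=\tau_0+g\Big[m(z)^2+\int_pG(z,z;p^2)\Big],\qquad m''=Vm,\qquad m'(0)=c_0m(0)-h. \tag{1}$$

Here $G(z,z';w)$ is the kernel of $(H+w)^{-1}$, and $H=-\partial_z^2+V$ has the boundary condition $u'(0)=c_0u(0)$. We put $m_1=m(0)$ and $\chi(w)=G(0,0;w)$. Thus $\chi(p^2)$ is the transverse surface pair correlation function.

In the bulk, $V=r\equiv a^2$ and $m=m_b$, where

$$r=\tau_0+g\Big[m_b^2+\int_p\frac1{2q}\Big],\qquad r\,m_b=0,\qquad q=\sqrt{p^2+r}. \tag{2}$$

Let $\tau=\tau_0/g+\int_p(2p)^{-1}$. For $\tau\le0$ one has $r=0$ and $m_b^2=-\tau$. For $\tau\to0^+$ one has $\tau\approx A_d\,a^{d-2}$, with $A_d=-\Gamma(1-d/2)/(4\pi)^{d/2}$. Hence $\nu=1/(d-2)$ and $\beta=1/2$.

By a *solution* of (1) we mean one with $V$ continuous, $V(\infty)=r$, $H\ge0$ and $m\ge0$. We take $h>0$ and define zero-field states by the limit $h\to0^+$.

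All results are expressed through one bulk function and one quadratic polynomial. With $\kappa^2=w+r$, these are

$$B(\kappa)=\kappa-\frac{gm_b^2}{2\kappa}-\frac g4\int_p\frac1{q(q+\kappa)}, \tag{3}$$

$$U(\kappa)=\kappa^2-r+S(\kappa+y)\equiv(\kappa+\kappa_1)(\kappa+\kappa_2), \tag{4}$$

where $S>0$ and $y>a$ are parameters. We abbreviate $w_j=\kappa_j^2-r$ and $\hat h=\sqrt{g/2}\,h$. The main result, derived in Sect. 4, has three parts.

- *For every $\tau_0$, $c_0$ and $h>0$, Eqs. (1) have exactly one solution. Its surface equation of state is*

$$\hat h=S\sqrt{y^2-r}, \tag{5a}$$

$$c_0=S-y-\frac{gm_b^2}{2S}-\frac g4\int_p\frac{q+y}{q\,U(q)}, \tag{5b}$$

$$m_1=\frac hS\Big[1+\frac g4\int_p\frac1{q\,U(q)}\Big]+\sqrt{\frac g2}\,\frac{m_b^2}S . \tag{5c}$$

- *The surface propagator is, for ${\rm Re}\,\kappa>0$,*

$$\chi(w)=\frac{P(\kappa)}{(w-w_1)(w-w_2)},\qquad P(\kappa)=w\,[B(\kappa)-c_0]+\tfrac12ghm_1 . \tag{6}$$

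- *There is a potential $V_D$, depending on bulk parameters only and given by the linear equation (23) below, such that*

$$m(z)=\frac h{\varphi}\,\frac{\gamma_1-\gamma_2}{w_1\gamma_2-w_2\gamma_1},\qquad \gamma_j=\partial_z\ln\frac{\varphi}{\psi_j}. \tag{7}$$

*Here $\varphi''=V_D\varphi$ with $\varphi(0)=0$, $\varphi'(0)=1$, and $\psi_j''=(V_D+w_j)\psi_j$ with $\psi_j(0)=1$, $\psi_j'(0)=-B(\kappa_j)$.*

Quotients are understood as limits when $\kappa_1=\kappa_2$.

Equations (5a) and (5b) determine $S$ and $y$ uniquely. At fixed $h$, $y$ decreases with $S$, and the integrand in (5b) equals $q^{-1}[S+p^2/(q+y)]^{-1}$. The right-hand side of (5b) therefore increases strictly from $-\infty$ to $\infty$.

Since $S>0$ and $U(\pm a)>0$, there are three possibilities for the $\kappa_j$. They are complex conjugate with positive real part, or both larger than $a$, or both in $(-a,a)$.

Equation (5a) says that $w_1w_2=\hat h^2$. Equations (5b) and (5c) say that the divided differences of $P$ and of $P/w$ between $\kappa_1$ and $\kappa_2$ vanish. They are thus equivalent to

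$$P(\kappa_1)=P(\kappa_2)=0, \tag{8}$$

with a double zero if $\kappa_1=\kappa_2$.

## 3 Surface universality classes

Let $\tau>0$ and $h\to0$. By (5a), either $y\to a$ or $S\to0$.

In the first case $m_1=0$, $c_0=B(\kappa_1)$ with $\kappa_1=S-a$, and

$$\chi=\frac{B(\kappa)-B(\kappa_1)}{\kappa^2-\kappa_1^2}. \tag{9}$$

This covers all $c_0>B(-a)$. For $d\le3$ one has $B(-a)=-\infty$, so the surface cannot order before the bulk.

For $d>3$, put $c_{\rm sp}=-\frac g4\int_pp^{-2}$ and $c=c_0-c_{\rm sp}$. Setting $S=0$ in (5) gives the line of surface transitions $c=c_s$ and the spontaneous surface order beyond it:

$$c_s=-a\Big[1+\frac g4\int_p\frac1{q\,p^2}\Big],\qquad m_1^2=\frac2g\,(c^2-c_s^2)\quad\text{for }c<c_s . \tag{10}$$

As $\tau\to0^+$, $c_s\propto-\tau^\Phi$ with the known exponent $\Phi=(d-3)/(d-2)$.

Below, $\int_p^\infty$ denotes the integral with $\Lambda=\infty$, and $b_d=\pi N_d/\sin(2\pi\mu)$.

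### 3.1 The ordinary transition

Fix $c_0$, with $c>0$ if $d>3$. Let $B_c$ be the function $B$ at $\tau=0$, and define $S_0$ by $B_c(S_0)=c_0$. Let $h$ and $a$ be $O(\lambda)$ and $m_b^2$ be $O(\lambda^{d-2})$, with $\lambda\to0$.

Equation (5b) gives $S=S_0+O(\lambda+\lambda^{d-2})$. The surface scaling field is therefore $g_1=\hat h/S_0$, and $y\approx(r+g_1^2)^{1/2}$. Rescaling $p$ by $\lambda$ in (5c), we find for $d<3$

$$m_1\approx\frac{\sqrt{g/8}}{S_0}\Big[g_1\int_p^\infty\frac1{q(q+y)}+2m_b^2\Big]. \tag{11}$$

For $d>3$ one subtracts $p^{-2}$ from the integrand, and (11) then gives $m_1$ minus its regular term linear in $h$. In both cases the bracket equals $2|\tau|-b_d\,g_1^{d-2}$ when $\tau\le0$. The exponents are $\beta_1^{\rm ord}=1$ and $\Delta_1^{\rm ord}=\nu$.

In $d=3$ the integral in (5c) is elementary, and

$$m_1\approx\frac{\sqrt{g/8}}{S_0}\left[\frac{g_1}{2\pi}\ln\frac{\Lambda_1}{a+\sqrt{a^2+g_1^2}}+2m_b^2\right],\qquad \Lambda_1=\frac{\Lambda S_0\,e^{8\pi S_0/g}}{\Lambda+S_0}. \tag{12}$$

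Here $a\approx4\pi\tau$ above $T_c$.

### 3.2 The special transition

Let $3<d<4$. Now $S$, $y$ and $a$ are all $O(\lambda)$, while $m_b^2=O(\lambda^{d-2})$. With $\hat c=4c/g$ and $\hat m=\sqrt{8/g}\,m_1$, Eqs. (5b) and (5c) become

$$\hat c\approx\int_p^\infty\Big[\frac1{p^2}-\frac{q+y}{qU(q)}\Big]-\frac{2m_b^2}S,\qquad \hat m\approx\frac{\hat h}S\int_p^\infty\frac1{qU(q)}+\frac{2m_b^2}S. \tag{13}$$

The terms kept are $O(\lambda^{d-3})$ and those dropped are $O(\lambda)$. Together with (5a), this is the complete two-variable scaling function of $m_1$. It contains neither $g$ nor $\Lambda$, and it gives $\beta_1^{\rm sp}=\Phi$ and $\Delta_1^{\rm sp}=2\nu$.

For $\tau\le0$ the integrals follow from $\int_p^\infty\kappa\,p^{-2}(p+\kappa)^{-1}=b_d\kappa^{d-3}$. Write $\kappa_{1,2}=\hat h^{1/2}e^{\pm\theta}$, where $\theta$ is real, or imaginary with $|\theta|<\pi/2$. Then

$$\hat c\approx b_d\hat h^{\mu}\frac{\sinh(d-1)\theta}{\sinh2\theta}+\frac{\tau}{\hat h^{1/2}\cosh\theta},\qquad \hat m\approx b_d\hat h^{\mu}\frac{\sinh(d-3)\theta}{\sinh2\theta}-\frac{\tau}{\hat h^{1/2}\cosh\theta}. \tag{14}$$

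At $\tau=c=0$ one has $\theta=i\pi/(d-1)$ and $\hat m\approx b_d\hat h^\mu$. At $\tau=h=0$ and $c>0$, Eq. (9) gives the special-to-ordinary crossover of the propagator:

$$\chi\propto\frac{p^{d-3}-\kappa_1^{d-3}}{p^2-\kappa_1^2},\qquad b_d\kappa_1^{d-3}=\hat c .$$

### 3.3 Extraordinary and normal transitions

At the normal transition $h>0$ is fixed. For $\tau\le0$, Eqs. (5) are analytic in $S$ and $\tau$, and $\partial c_0/\partial S>0$. Hence $m_1$ coincides with a function $m_1^{\rm reg}(\tau)$ that is analytic at $\tau=0$.

For $\tau>0$, put $k=\sqrt w$. Equations (2) and (3) give

$$B(\kappa)-B_c(k)-\frac{g\tau}{2k}=-\frac{r(\kappa-k)}{2k}\Big[\frac1{\kappa+k}+\frac g2\int_p\frac1{q(p+q)(\kappa p+kq)}\Big]=O(a^d),$$

uniformly near $w_1$ and $w_2$. The terms subtracted on the left are the continuation of $B$ from $\tau<0$. By (8), $c_0$ and $m_1/h$ are the divided differences in $w$ of $wB$ and $B$. Therefore $m_1=m_1^{\rm reg}+O(\tau^{2-\alpha})$, with $2-\alpha=d\nu$, in agreement with Refs. [1, 5].

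At the extraordinary transition $d>3$, $c<0$ and $h=0^+$. Above $T_c$ we use (10). Below $T_c$ we have $y=0$, $c_0=B(S)$ and $m_1=\sqrt{g/2}\,|\tau|/S$, so that $S\approx g|\tau|/2|c|$. Thus

$$m_1-\sqrt{\frac2g}\,|c|\approx\begin{cases}-\dfrac{c_s^2}{\sqrt{2g}\,|c|}\propto-\tau^{2(d-3)/(d-2)}, & \tau\to0^+,\\[3mm] \sqrt{\dfrac g8}\;b_d\Big(\dfrac{g|\tau|}{2|c|}\Big)^{d-3}, & \tau\to0^-.\end{cases} \tag{15}$$

Both exponents are less than one. In other words,

- *at $n=\infty$ the $|\tau|^{2-\alpha}$ law for $m_1$ fails at the extraordinary transition, where $m_1$ has infinite slope and different exponents on the two sides.*

This does not conflict with the equivalence of the two transitions for Ising symmetry [14]. It is natural to attribute (15) to the Goldstone modes of the ordered surface, which a surface field removes.

## 4 Self-consistency and boundary conditions

### 4.1 Necessity and uniqueness

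Products $X=u\tilde u$ of solutions of $u''=(V+w)u$ span the solutions of the Gelfand–Dickey equation

$$\mathcal L_wX\equiv X'''-4(V+w)X'-2V'X=0 .$$

With $D=\partial_z-c_0$, we label them by the values at $z=0$ of

$$X_0=X,\qquad X_1=X'-2c_0X,\qquad X_2=\tfrac12X''-c_0X'+(c_0^2-V-w)X .$$

For a product these are $u\tilde u$, $uD\tilde u+\tilde uDu$ and $Du\,D\tilde u$.

Let $v_1$ and $v_2$ be the solutions with $(u,Du)=(1,0)$ and $(0,1)$ at $z=0$. They are entire in $w$. Writing $R(z,w)=G(z,z;w)$, we have

$$X=X_0v_1^2+X_1v_1v_2+X_2v_2^2,\qquad R=\chi v_1^2-v_1v_2,\qquad m=(m_1v_1-hv_2)_{w=0}. \tag{16}$$

Now take any solution of (1). By (1) and (16), $V$ is smooth and we may differentiate under $\int_p$. Define

$$Q(z,w)=1+\frac g2\Big[\int_p\frac{R(z,p^2)}{p^2-w}-\frac{m^2}w\Big],\qquad \rho=m^2+\int_pR(z,p^2). \tag{17}$$

Since $\mathcal L_w=\mathcal L_{p^2}+4(p^2-w)\partial_z$, we find $\mathcal L_wQ=-2V'+2g\rho'=0$. The nonlinear condition (1) has become a linear equation for $Q$.

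The boundary data of $Q$ follow from (16). With $P_\pm=P(\pm\kappa)$, they are

$$Q_0=1+\frac g2\Big[\int_p\frac{\chi(p^2)}{p^2-w}-\frac{m_1^2}w\Big],\qquad Q_1=\frac{P_++P_-}w,\qquad Q_2=-\frac{\Pi(w)}w, \tag{18}$$

where $\Pi=w^2+[\tfrac12V(0)+\tfrac12\tau_0-c_0^2]w+\hat h^2$. In $Q_2$ we used (1) at $z=0$. The unknown function $\chi$ has dropped out of $Q_1$ and $Q_2$.

As $z\to\infty$, $R(z,p^2)\to1/2q$ uniformly for $p$ away from zero. The total weight $\rho$ tends to $(r-\tau_0)/g$, so by (2) an additional weight $m_b^2$ remains at $p=0$. Hence $Q$ tends to

$$Q_b=1-\frac{gm_b^2}{2w}+\frac g4\int_p\frac1{q(p^2-w)}=\frac{B(\kappa)-B(-\kappa)}{2\kappa}=\frac{P_+-P_-}{2\kappa w}. \tag{19}$$

For nonreal $w$, the bounded solutions of $\mathcal L_wX=0$ are spanned by $R$ and $G(z,0;w)^2$. These tend to $1/2\kappa$ and $0$, and have the data $(\chi,-1,0)$ and $(\chi^2,-2\chi,1)$. Therefore

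$$Q=2\kappa Q_bR+Q_2\,G(z,0;w)^2 .$$

Comparing first $X_1$ and then $X_0$, we obtain

$$\chi=P_+/\Pi,\qquad w\,\Pi\,Q_0=-P_+P_- . \tag{20}$$

It remains to locate the zeros $w_1,w_2$ of $\Pi$, whose product is $\hat h^2>0$.

Suppose they are positive or nonreal. Then $\chi$ is analytic there, so (8) holds with $\kappa_j=\sqrt{w_j+r}$ and ${\rm Re}\,\kappa_j>0$.

Otherwise both are negative. On $w<0$, $Q_0$ is analytic and positive, so $\Pi$ and $P_+P_-$ have the same zeros there. For $w<-r$, $\kappa$ is imaginary and $P_\pm\ne0$ by (19). Hence $P_+P_-$ has exactly four zeros in $-a<\kappa<a$, counted with multiplicity, and $P$ has exactly two, $\kappa_1$ and $\kappa_2$. The vanishing of the divided difference of $P/w$ reads

$$(\kappa_1+\kappa_2)\frac{m_1}h=\frac{B(\kappa_1)-B(\kappa_2)}{\kappa_1-\kappa_2}>0,$$

so $\kappa_1+\kappa_2>0$.

In both cases $\Pi=U(\kappa)U(-\kappa)$ with $S>0$ and $y>a$, and (8) holds. This proves (5) and (6) for every solution. The Weyl function $\chi$ determines the potential, by the Borg–Marchenko theorem [12]. There is thus at most one solution.

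### 4.2 The reference potential

The function $Q_b$ maps the upper half $w$ plane into itself. It is positive for $w<0$ and tends to $1$ at infinity. It therefore has the exponential representation

$$Q_b=\frac1{f(\kappa)f(-\kappa)},\qquad f(\kappa)=\exp\Big[-\int_a^\infty\frac{\vartheta(t)\,dt}{t+\kappa}\Big], \tag{21}$$

where $\vartheta(t)=\pi^{-1}\arg Q_b|_{\kappa=t+i0}$ lies in $[0,1]$ and has compact support. Then $f$ maps the upper half $\kappa$ plane into itself, so that

$$f(\kappa)=1-\int\frac{f(t)\,d\sigma(t)}{t+\kappa} \tag{22}$$

with a positive measure $\sigma$ of compact support in $[a,\infty)$.

For $r=0$ we need $\sigma$ near $t=0$, where its density is $\pi^{-1}\sin(\pi\vartheta)/[\,|Q_b|f(t)^2]$. At $\tau=0$,

$$Q_b\approx f_0^{-2}(-\kappa^2)^{\mu-1/2},\qquad f_0^{-2}=\frac{\pi gN_d}{8\cos\pi\mu}.$$

The relative corrections vanish as a power of $\kappa$, uniformly up to the cut. Hence $f\approx f_0\kappa^{1/2-\mu}$, and the density tends to $\pi^{-1}\cos\pi\mu$. For $\tau<0$ one has $Q_b\approx-gm_b^2/2\kappa^2$, and the density tends to zero.

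In all cases $\sigma([0,t])\le Ct$. By Schur's test with the function $t^{-1/2}$, the positive operator $\mathsf K$ with kernel $e^{-(t+t')z}/(t+t')$ is bounded on $L^2(\sigma)$. Marchenko's equation

$$f(z,\kappa)=e^{-\kappa z}-\int\frac{e^{-(\kappa+t)z}}{\kappa+t}f(z,t)\,d\sigma(t) \tag{23}$$

thus has a unique solution in $L^2(\sigma)$. The equation extends it analytically to $\kappa\notin(-\infty,-a]$. By (22), $f(0,\kappa)=f(\kappa)$.

Let $\omega(z)=\int e^{-tz}f(z,t)\,d\sigma$. Differentiating (23) gives

$$(1+\mathsf K)f'=(\omega-t)e^{-tz},\qquad (1+\mathsf K)(f''-t^2f)=2\omega'e^{-tz}.$$

It follows that $f''=(V_D+w)f$ with $V_D=r+2\omega'$. In $L^2(\sigma)$ we have $\|f\|=O(z^{-1/2})$ and $\|f'\|=O(z^{-3/2})$. So $V_D-r=O(z^{-2})$ and $f(z,\kappa)\approx e^{-\kappa z}$ at large $z$.

We claim that

$$-f'(0,\kappa)/f(\kappa)=B(\kappa). \tag{24}$$

The Wronskian of $f(z,\kappa)$ and $f(z,-\kappa)$ equals $2\kappa$. By (19) and (21), the two sides of (24) therefore have the same odd part. Their difference is even, hence analytic except possibly at $\kappa=0$, and it vanishes at infinity.

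Only the case $r=0$ needs more. For ${\rm Re}\,\kappa\ge0$ and $\kappa\to0$, both $B$ and $1/f$ are $O(|\kappa|^{-1})$. The Cauchy–Schwarz inequality applied to the derivative of (23) gives $f'(0,\kappa)=O(|\kappa|^{-1/2})$. An even function that is $O(|\kappa|^{-3/2})$ has no singularity at the origin, and (24) follows.

Thus $\psi(z,\kappa)=f(z,\kappa)/f(\kappa)$ has the initial values required in (7), and $\psi_j=\psi(z,\kappa_j)$.

Since $B$ is analytic for ${\rm Re}\,\kappa>0$, the Dirichlet operator with potential $V_D$ has no spectrum below $r$. Hence $\varphi>0$ for $z>0$, $\varphi'/\varphi\to a$, and $\psi>0$ for $\kappa>0$. The positivity of $\psi$ extends to $\kappa>-a$ because $B$ is increasing.

### 4.3 Existence

Choose $S$, $y$ and $m_1$ according to (5). Put $Y_j=\varphi'\psi_j-\varphi\psi_j'$, so that $Y_j(0)=1$ and $Y_j'=-w_j\varphi\psi_j$. Define

$$T=\frac{w_1\psi_1Y_2-w_2\psi_2Y_1}{w_1-w_2}=\varphi\int_z^\infty\frac{Y_1Y_2}{\varphi^2},\qquad I=\frac{\psi_1\psi_2'-\psi_1'\psi_2}{w_1-w_2}=\int_z^\infty\psi_1\psi_2 .$$

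The integral forms follow by differentiation, since $\psi_1\psi_2$ decays as $e^{-Sz}$.

Both $T$ and $I$ are positive. For complex $\kappa_j$ the integrands are squared moduli. For real $\kappa_j$ we have $\psi_j>0$, and $Y_j$ either decreases to $0$ (if $\kappa_j>a$) or increases from $1$ (if $|\kappa_j|<a$).

We shall show that the solution is

$$V=V_D-2(\ln T)'',\qquad m=hI/T. \tag{25}$$

The second formula is (7). As $z\to\infty$, $\gamma_j\to a+\kappa_j$ and $\gamma_j'\to0$. The integral forms then give $T'/T\to a-S$, $V\to r$ and $m\varphi\to h/U(a)$.

The Wronskian ${\rm Wr}(\varphi,\psi_1,\psi_2)$ equals $(w_1-w_2)T$. By Crum's theorem [13], the map

$$Lu=\frac{{\rm Wr}(\varphi,\psi_1,\psi_2,u)}{{\rm Wr}(\varphi,\psi_1,\psi_2)}=w\Big(u'-\frac{T'}Tu\Big)-\frac{gh}2\,m\,(\varphi'u-\varphi u') \tag{26}$$

takes solutions for $V_D$ to solutions for $V$ with the same $w$. Setting $w=0$ shows that $m''=Vm$.

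At $z=0$, Eq. (8) gives $T=1$, $T'=-c_0$, $I=m_1/h$ and $I'=-1$. So $m(0)=m_1$, and the boundary condition in (1) holds. Since $m>0$ and $Dm(0)<0$, we have $H\ge0$.

Equation (26) also gives

$$L\psi|_{z=0}=-P(\kappa),\qquad DL\psi|_{z=0}=(w-w_1)(w-w_2)\equiv\Pi. \tag{27}$$

For the second identity, note that the left-hand side is a monic quadratic in $w$ and that $L\psi_j=0$. Since $L\psi$ decays for ${\rm Re}\,\kappa>0$, the surface propagator of $H$ is (6).

It remains to verify the first equation in (1). Consider

$$\tilde Q=-\frac{L\psi(z,\kappa)\,L\psi(z,-\kappa)}{w\,\Pi}.$$

By (27), its boundary data are $-P_+P_-/w\Pi$, $(P_++P_-)/w$ and $-\Pi/w$. We first show that $\tilde Q_0$ has the form (18). By (8),

$$J(\kappa)\equiv\frac{P(\kappa)}{U(-\kappa)}=\kappa+S-c_0-\frac g4\int_p\frac{p^2}{qU(q)(q+\kappa)},\qquad \chi(p^2)=\frac{J(q)}{U(q)} .$$

Using $[(q+\kappa)(q'-\kappa)]^{-1}=(q+q')^{-1}[(q+\kappa)^{-1}+(q'-\kappa)^{-1}]$, we find

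$$w\tilde Q_0=-J(\kappa)J(-\kappa)=w+\frac g2\,w\int_p\frac{\chi(p^2)}{p^2-w}+{\rm const}.$$

As $w\to0^-$, $P_\pm\to ghm_1/2$ and $\Pi\to\hat h^2$. The constant is therefore $-gm_1^2/2$, as required.

Now let $Q$ be defined by (17) for the pair (25). By (16), the singularities of $Q$ and $\tilde Q$ cancel, so $\tilde Q-Q$ is entire in $w$. By (23) and (26), $e^{\kappa z}L\psi\approx-\kappa^3$ as $\kappa\to\infty$ in any direction. Both functions thus tend to $1$, and Liouville's theorem gives $\tilde Q=Q$.

For any product $X$ of two solutions, $X'^2-2XX''+4(V+w)X^2$ is the squared Wronskian, which equals $X_1^2-4X_0X_2$. Therefore

$$Q'^2-2QQ''+4(V+w)Q^2=4\kappa^2Q_b^2 .$$

At large $w$, $Q\approx1-g\rho/2w$ and $Q_b\approx1-(r-\tau_0)/2w$. The terms of order $w^0$ give $V=\tau_0+g\rho$. This completes the derivation of the statements in Sect. 2.

## 5 Crossover profiles and short-distance singularities

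Let $\tau=0$. The rescaled function $f_\ell=f(\ell z,\kappa/\ell)$ solves (23) with the measure $\ell\,d\sigma(t/\ell)$. This measure obeys the same bound as $\sigma$, and it tends to $\pi^{-1}\cos(\pi\mu)\,dt$ as $\ell\to\infty$.

Positivity and (23) give $0<f_\ell(z,t)\le e^{-tz}$. For $z>0$, the $f_\ell$ therefore form a normal family in the cut $\kappa$ plane, and every limit solves (23) with the limiting measure. That equation has only one square-integrable solution, because $\mathsf K\geq0$. It is identified by the integral [15]

$$\int_0^\infty\frac{e^{-x}K_\mu(x)}{x^{1/2}(x+s)}\,dx=\frac{\pi e^sK_\mu(s)}{s^{1/2}\cos\pi\mu},\qquad|\mu|<\tfrac12,$$

which gives

$$f(\ell z,\kappa/\ell)\to(2\kappa z/\pi)^{1/2}K_\mu(\kappa z). \tag{28}$$

The $z$ derivatives converge too, since $V_D=O(z^{-2})$.

The solution with initial values $0$ and $1$ is $\varphi(z,w)=[f(\kappa)f(z,-\kappa)-f(-\kappa)f(z,\kappa)]/2\kappa$. For nonreal $\kappa$, Eq. (28) implies

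$$\ell^{-\mu-1/2}\,\varphi(\ell z,w/\ell^2)\to f_0(\pi z/2)^{1/2}\kappa^{-\mu}I_\mu(\kappa z).$$

As a function of $w$, the left-hand side is entire of order $1/2$ with only negative zeros. Its modulus at $w$ is thus bounded by that at $|w|+i$, and Vitali's theorem extends the limit to $w=0$. Consequently

$$\varphi\approx\sqrt{\frac2g}\,\frac{z^{d/2-1}}{\mathcal A},\qquad \mathcal A^2=\frac{4^\mu N_d\Gamma(1+\mu)^2}{2\cos\pi\mu}=\Gamma(d-1)A_d ,$$

and $\gamma_j\approx\kappa_j/W(\kappa_jz)$ for small $\kappa_j$ at fixed $\kappa_jz$, where

$$W(x)=\frac{K_{(d-3)/2}(x)}{K_{(d-1)/2}(x)} .$$

We insert this in (7), with $\hat h=\kappa_1\kappa_2$. Near the special point both $\kappa_j$ are small. Near the ordinary fixed point $\kappa_2\approx g_1$ is small, while $\gamma_1\approx\kappa_1\approx S_0$. This gives the two crossover functions sought.

- *For $3<d<4$, the critical profile near the special point is*

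$$m(z)\approx\mathcal A\,z^{1-d/2}\,\frac{\kappa_1W(\kappa_2z)-\kappa_2W(\kappa_1z)}{\kappa_1W(\kappa_1z)-\kappa_2W(\kappa_2z)}, \tag{29}$$

*where $\kappa_{1,2}=\hat h^{1/2}e^{\pm\theta}$ and $\theta$ is fixed by (14) with $\tau=0$.*

- *For $2<d<4$, the crossover from the ordinary to the normal fixed point is*

$$m(z)\approx\mathcal A\,z^{1-d/2}\,W(g_1z). \tag{30}$$

For $d>3$, Eq. (29) contains the three regimes of Ref. [1]. As $z\to0$ it gives $m\propto m_1z^{d/2-2}$, and $d/2-2=(\beta_1^{\rm sp}-\beta)/\nu$. For $\kappa_1z\gg1$ and $\kappa_2\ll\kappa_1$ it reduces to (30). At large $z$ it tends to $\mathcal Az^{-\beta/\nu}$.

The intermediate regime is governed by

$$W(x)\underset{x\to0}{\approx}\begin{cases}x/(d-3), & d>3,\\ x\ln(1/x), & d=3,\\ \Gamma(-\mu)\,(x/2)^{d-2}/\Gamma(1+\mu), & d<3.\end{cases}$$

Symanzik's singularity $m\propto g_1z^{1-\eta_\perp^{\rm ord}}$ [1, 16], with $\eta_\perp^{\rm ord}=d/2-1$, is therefore the leading one only for $d>3$. It acquires a logarithm in $d=3$. For $d<3$ it is overtaken by $g_1^{d-2}z^{(\beta_1^{\rm ord}-\beta)/\nu}$.

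We close with an identity that holds away from $T_c$. As $h\to\infty$ at fixed $c_0$, the $\kappa_j$ and their difference diverge, and $\gamma_j=\kappa_j+O(1)$. At any temperature, (7) then gives the critical-adsorption profile $m^{\rm norm}=\sqrt{2/g}\,/\varphi$.

For $\tau<0$ and $h\to0$ we have instead $\kappa_2\to0$, $\kappa_2\psi_2\to gm_b^2\varphi/2$ and $Y_2\to1$. Hence $m=\sqrt{g/2}\,m_b^2\varphi\gamma_1/\kappa_1$. Letting $c_0\to\infty$ gives $m^{\rm ord}=\sqrt{g/2}\,m_b^2\varphi$. Thus

- *below $T_c$, for all $z>0$, $g$ and $\Lambda$, the ordinary and normal profiles obey $m^{\rm ord}(z)\,m^{\rm norm}(z)=m_b^2$.*

## 6 Concluding remarks

The solution agrees with known results in several limits. Dropping $\int_p$ from (5) gives mean-field theory. Setting $d=4$ in the scaling function of (29) gives the mean-field shape $m\propto1/(z+z_0)$. Expanding (9) to first order in $g$ gives

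$$\chi^{-1}=\kappa+c_0+\frac g4\int_p\frac{q-c_0}{q(q+c_0)(q+\kappa)},$$

which is the tadpole graph. The exponents and the amplitude $\mathcal A$ are those of the fixed-point solutions [5–7]. In $d=3$ and above $T_c$, Eq. (21) gives $|f(ik)|^2\propto k/\arctan(k/a)$ in the scaling limit, in accordance with Ref. [9].

All results concern $n=\infty$ with a cutoff on parallel momenta, and none is claimed for finite $n$. In particular, the logarithms in $d=3$ reflect the coincidence $\Delta_1^{\rm ord}=\beta_1^{\rm ord}$ at $n=\infty$. Away from $T_c$, the profile has been reduced to the linear equation (23) but not to tabulated functions.

A natural next step is the $1/n$ correction to (29) and (30), for which (26) supplies the propagators. It would also be of interest to establish the counterpart of (15) at finite $n$.
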